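\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}
\numberwithin{equation}{section}

\newtheorem{thm*}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Connected Smale spaces, holonomy and conformal dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The unstable sets of a Wieler solenoid can be very general fractals. We show that this freedom is lost, in a sharp range of dimensions, when the stable sets are connected. Let $Q$ be the conformal dimension and $D$ the self-similar Hausdorff dimension of the unstable sets of a connected, locally connected, irreducible Smale space. We prove that $1/Q+1/D>1$ if and only if the Smale space is a hyperbolic toral automorphism with one-dimensional unstable subspace. In particular, this is the case when $Q=1$ or $D<2$. No condition is imposed on the geometry of the stable sets. The main tool is a distortion estimate for holonomies, obtained from an extremal function for a discrete $p$-energy. We end with examples showing that the inequality is sharp.
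\end{abstract}

\maketitle

\section*{Introduction}

Wieler \cite{Wie} classified the irreducible Smale spaces with totally disconnected stable sets as inverse limits. Her description underlies the Cuntz-Pimsner models and $K$-theory computations of Deeley, Goffeng, Mesland and Whittaker \cite{DGMW}. The class is large: its unstable sets include hyperbolic Julia sets and limit spaces of regular contracting self-similar groups. This paper concerns the opposite extreme, in which both the stable and the unstable leaves are connected. We ask which fractals can then occur as unstable sets.

The expected answer is that none can. Nekrashevych \cite[Question 1.1]{Nek} asked whether every connected and locally connected Smale space is conjugate to an Anosov diffeomorphism. All known examples are automorphisms of infra-nilmanifolds. We give a positive answer for irreducible Smale spaces whose unstable sets are small in a sense described below.

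The closest earlier work is \cite{Nek}. There, the theorem of Franks and Newhouse \cite{Fra,New} is extended to locally connected Smale spaces whose stable or unstable leaves are \emph{assumed} to be lines. The theorem of Brin and Manning \cite{BM} is also extended, under a pinching condition that involves the stable and the unstable exponents together. Other criteria, such as \cite[Theorem 1.4]{Nek} and Hammerlindl's theorem \cite{Ham}, assume a global product structure. Our hypothesis concerns only the local geometry of the unstable sets. From it we prove that holonomies are globally defined and that the leaves are lines.

We now state the results and describe the layout of the paper. Section \ref{sec:smale} fixes notation. In Section \ref{sec:dim} we recall the self-similar metrics on the unstable leaves (cf.\ \cite{Fri,Art,Nek}). We write $D$ for the infimum of their Hausdorff dimensions and $Q$ for their common Ahlfors regular conformal dimension, so that $1\leq Q\leq D<\infty$. The following is our main result.

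\begin{thm*}\label{main}
Let $(X,\varphi)$ be an infinite irreducible Smale space, with $X$ connected and locally connected. Then
\[
\frac1Q+\frac1D>1
\]
if and only if $(X,\varphi)$ is conjugate to a hyperbolic automorphism of a torus whose unstable subspace is one-dimensional.
\end{thm*}

In Theorem \ref{thm:class} we prove a stronger statement, with $Q$ replaced by a resistance exponent $q\leq Q$. Theorem \ref{main} has the following consequences. Here $h$ is the topological entropy and $\lambda<1$ is the contraction constant in the definition of a Smale space.

\begin{thm*}\label{gaps}
Let $(X,\varphi)$ be an infinite irreducible Smale space, with $X$ connected and locally connected.
\begin{enumerate}
\item If $Q=1$ or $D<2$, then $(X,\varphi)$ is conjugate to a hyperbolic toral automorphism. In particular, $D$ never lies in the interval $(1,2)$.
\item If $h<2\log(1/\lambda)$, then $(X,\varphi)$ is conjugate to a hyperbolic automorphism of the $2$-torus.
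\end{enumerate}
\end{thm*}

The difficulty is that a piece of unstable leaf, when it is slid along a stable path, could be stretched to infinite size in finite time. Sections \ref{sec:extremal} and \ref{sec:distortion} rule this out. They do not use connectedness of the stable leaves, so they also apply to Wieler solenoids. The next result is contained in Theorem \ref{thm:barrier}.

\begin{thm*}\label{introbarrier}
Let $(X,\varphi)$ be an infinite mixing Smale space with locally connected unstable leaves, and suppose that $1/Q+1/D>1$. Then some unstable leaf contains a non-empty relatively compact open set $O$ such that the images of $\overline O$ under all holonomies defined near $\overline O$ have uniformly bounded diameter.
\end{thm*}

A holonomy preserves measure exactly, and it preserves energy at small scales up to a universal factor. We show that a long thin set must carry a large amount of one or the other. The estimate is in the spirit of Gustin's boxing inequality \cite{Gus}, and discrete $p$-energies of this kind are familiar from the study of conformal dimension \cite{CP,Kig}. In Section \ref{sec:class} we deduce that an unstable leaf is isometrically homogeneous. We then apply the theorem of Montgomery and Zippin, as Gromov did in \cite{Gro}, and finish with Nekrashevych's codimension one theorem. Section \ref{sec:examples} contains examples.

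We do not answer Nekrashevych's question in full. Leaves that are manifolds of dimension at least two have $Q,D\geq2$, so our results give no new case of the classification of Anosov diffeomorphisms.

\section{Smale spaces and their leaves}\label{sec:smale}

\subsection{Smale spaces}
The standard facts in this subsection can be found in \cite{Put,PutNotes,Rue}.

\begin{definition}
A \emph{Smale space} $(X,\varphi)$ is a compact metric space $(X,d)$ with a homeomorphism $\varphi$, constants $\ep_X>0$ and $0<\lambda<1$, and a continuous bracket $[x,y]\in X$ defined for $d(x,y)\leq\ep_X$. We require that
\[
[x,x]=x,\qquad [x,[y,z]]=[[x,y],z]=[x,z],\qquad \varphi[x,y]=[\varphi x,\varphi y]
\]
wherever these are defined, that $d(\varphi x,\varphi y)\leq\lambda d(x,y)$ if $[x,y]=y$, and that $d(\varphi^{-1}x,\varphi^{-1}y)\leq\lambda d(x,y)$ if $[x,y]=x$.
\end{definition}

The local stable set $X^s(x,\ep)$ consists of the points $y$ with $d(x,y)<\ep$ and $[x,y]=y$. The local unstable set $X^u(x,\ep)$ is defined by the condition $[x,y]=x$ instead. The bracket identifies their product with a neighbourhood of $x$. The \emph{leaves} $X^s(x)$ and $X^u(x)$ are the classes of forward and backward asymptotic points. They always carry the locally compact topologies generated by the local stable and unstable sets.

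A connected irreducible Smale space is mixing. A mixing Smale space has periodic points, its leaves are dense in $X$, and $X^s(x)\cap X^u(y)$ is dense in $X^u(y)$ for all $x,y$.

Fix $\ep>0$ so small that the bracket of two points at distance at most $4\ep$ is within $\ep_X/4$ of both, and that the following holds. If $d(\varphi^jx,\varphi^jy)\leq4\ep$ for all $j\leq0$, then $y\in X^u(x,\ep_X)$, and likewise for $j\geq 0$ and $X^s(x,\ep_X)$. In particular, distinct orbits cannot stay $4\ep$-close. For $k\in\Z$, put
\begin{align*}
U_k(x)&=\{y: d(\varphi^jx,\varphi^jy)\leq\ep\text{ for all }j\leq k\},\\
S_k(x)&=\{y: d(\varphi^jx,\varphi^jy)\leq\ep\text{ for all }j\geq -k\}.
\end{align*}
The sets $U_k(x)$ are compact, form a neighbourhood basis of $x$ in $X^u(x)$, and exhaust $X^u(x)$. The same is true of the sets $S_k(x)$ in $X^s(x)$. We have $\varphi U_k(x)=U_{k-1}(\varphi x)$ and
\begin{equation}\label{eq:contract}
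d(\varphi^jx,\varphi^jy)\leq\lambda^{k-j}\ep\qquad\text{for }y\in U_k(x)\text{ and }j\leq k.
\end{equation}

\subsection{Scales and measures}
From now on, $(X,\varphi)$ is an infinite mixing Smale space whose unstable leaves are locally connected. The letter $C$ denotes a constant that may change from line to line. It never depends on the points, scales or holonomies under consideration.

The unstable leaves carry Radon measures $\mu$ of full support, the unstable factors of the Bowen measure. They are invariant under the maps $w\mapsto[w,y]$ between local unstable sets, and they satisfy $\mu(\varphi A)=e^h\mu(A)$; see \cite{RS,KP}.

\begin{lemma}\label{lem:basic}
There is an integer $c\geq1$ with $\lambda^c\leq1/2$ such that, for all $w\in X$ and $k\in\Z$:
\begin{itemize}
\item[U1] if $w'\in U_{k+c}(w)$ and $w''\in U_{k+c}(w')$, then $w''\in U_k(w)$;
\item[U2] every point of $U_{k+c}(w)$ is joined to $w$ by a path in $U_k(w)$;
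\item[U3] $C^{-1}e^{-hk}\leq\mu(U_k(w))\leq Ce^{-hk}$.
\end{itemize}
Every unstable leaf is connected and non-compact.
\end{lemma}

\begin{proof}
Property U1 follows from \eqref{eq:contract}. Applying $\varphi^k$ reduces U2 and U3 to the case $k=0$. The leaves are locally compact, locally connected and metrizable, hence locally path connected. The bracket identifies the local unstable sets of nearby points continuously and preserves $\mu$. Thus U2 and U3 follow from compactness of $X$.

Letting $k\to-\infty$ in U2 shows that leaves are connected. A compact leaf would equal $X$ by density, and would be of the form $U_k(x)$. Then $X$ would be a point by \eqref{eq:contract}.
\end{proof}

\subsection{Holonomies}

\begin{definition}
A \emph{holonomy} is a $\mu$-preserving homeomorphism $\gamma$ from an open subset of an unstable leaf onto an open subset of an unstable leaf, such that $d(\varphi^j\gamma w,\varphi^jw)\to0$ as $j\to+\infty$, uniformly for $w$ in compact sets.
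\end{definition}

Holonomies are closed under restriction, composition, inversion and conjugation by $\varphi$. If $y'\in S_k(y)$, then
\begin{equation}\label{eq:elementary}
w\longmapsto\varphi^k[\varphi^{-k}w,\varphi^{-k}y']
\end{equation}
is a holonomy, defined on a neighbourhood of $U_{-k}(y)$, that takes $y$ to $y'$.

\begin{lemma}\label{lem:hol}
Let $\gamma$ and $\gamma'$ be holonomies.
\begin{enumerate}
\item Let $K$ be a compact subset of the domain of $\gamma$. For all large $n$ and all $w\in K$, the map $\gamma$ is defined on $U_{n+c}(w)$ and $\gamma U_{n+c}(w)\subseteq U_n(\gamma w)$.
\item If $\gamma$ and $\gamma'$ agree at one point of a connected subset of their common domain, then they agree on that subset.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), choose $j_0$ such that $d(\varphi^j\gamma w,\varphi^jw)\leq\ep/4$ for all $j\geq j_0$ and all $w$ in a compact neighbourhood of $K$. Let $n$ be large, $w\in K$ and $w'\in U_{n+c}(w)$. Then $\gamma w'\in U_{j_0}(\gamma w)$ by uniform continuity. For $j_0\leq j\leq n$, we have $d(\varphi^j\gamma w,\varphi^j\gamma w')\leq\lambda^c\ep+\ep/2\leq\ep$.

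For (2), the set where $\gamma=\gamma'$ is closed in the common domain. Near a point of this set, choose $j_0$ as above for both maps. For $w$ close enough to that point, $\gamma'w\in U_{j_0}(\gamma w)$. The orbits of $\gamma w$ and $\gamma'w$ then stay $\ep$-close for all time, so $\gamma w=\gamma'w$. Hence the set is also open.
\end{proof}

In (1), the threshold for $n$ depends on $\gamma$, but the loss $c$ does not. This will be essential.

\section{Dimensions of the unstable sets}\label{sec:dim}

\subsection{Self-similar metrics}
For $w,w'$ in one unstable leaf and $\alpha>0$, define
\[
\ell(w,w')=\sup\{k:w'\in U_k(w)\},\qquad
\varrho_\alpha(w,w')=\inf\sum_i e^{-\alpha\ell(w_i,w_{i+1})},
\]
where the infimum is over finite chains from $w$ to $w'$ in the leaf. Then $\varrho_\alpha\leq e^{-\alpha\ell}$, and $\varphi$ multiplies $\varrho_\alpha$ by $e^\alpha$.

\begin{definition}
We call $\alpha$ \emph{admissible}, and $\varrho_\alpha$ a \emph{self-similar metric}, if $\varrho_\alpha\geq C^{-1}e^{-\alpha\ell}$ on all unstable leaves for some $C$. Let $a$ be the supremum of the admissible $\alpha$, and put $D=h/a$.
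\end{definition}

The number $a$ is the metric critical exponent of \cite[Section 3]{Nek}. A self-similar metric induces the leaf topology, and its closed balls are compact. By U3 it is Ahlfors regular of dimension $h/\alpha$. Since leaves are non-trivial and connected, $D\geq1$.

\begin{lemma}\label{lem:lambda}
The number $\alpha=\log(1/\lambda)$ is admissible. Hence $D\leq h/\log(1/\lambda)$.
\end{lemma}

\begin{proof}
Suppose that a chain from $w$ to $w'$ satisfies $\sum_i\lambda^{\ell_i}\leq\lambda^k$, where $\ell_i=\ell(w_i,w_{i+1})$. Then each $\ell_i\geq k$. By \eqref{eq:contract}, $d(\varphi^jw,\varphi^jw')\leq\ep\sum_i\lambda^{\ell_i-j}\leq\ep$ for $j\leq k$, so $\ell(w,w')\geq k$. Thus $\varrho_\alpha\geq\lambda^{\ell+1}$.
\end{proof}

\subsection{Conformal dimension}
Any two self-similar metrics are bi-Lipschitz equivalent to powers of one another, so they are quasisymmetrically equivalent. We refer to \cite{Hei} for quasisymmetric maps.

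\begin{definition}
Let $Q$ be the infimum of the numbers $t$ for which some non-empty open subset of an unstable leaf has a locally Ahlfors $t$-regular metric that is quasisymmetrically equivalent to a self-similar metric.
\end{definition}

Clearly $1\leq Q\leq D$. A conjugacy changes $\ell$ by a bounded amount, so $Q$ and $D$ are conjugacy invariants.

\subsection{The resistance exponent}
Put $L=5c$. Let $p>1$, let $F$ be a bounded Borel function on an unstable leaf, and let $A$ be a Borel subset of the leaf. Define
\[
E_n(F;A)=e^{hn}\int_A\osc(F;U_n(w))^p\,\mathrm{d}\mu(w),
\]
where $\osc$ is the supremum minus the infimum. The integrand is measurable because its strict superlevel sets are projections of Borel sets.

For $n\geq0$, let $R_p(n)$ be the least constant such that $\osc(F;U_0(x))^p\leq R_p(n)E_n(F;U_{-L}(x))$ for all $x\in X$ and all $F$. Changing variables by $\varphi^k$ gives
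\begin{equation}\label{eq:morrey}
\osc(F;U_k(w))^p\leq R_p(n-k)\,E_n(F;U_{k-L}(w))\qquad\text{for } n\geq k.
\end{equation}

\begin{lemma}
The constant $R_p(n)$ is finite.
\end{lemma}

\begin{proof}
Join $x$ to a given $w\in U_0(x)$ by a path in $U_{-c}(x)$. Choose a maximal set of points $w_i$ on the path with $w_j\notin U_{n+c}(w_i)$ for $i\neq j$. By U1 and U3 there are at most $Ce^{hn}$ of them. For $z\in U_{n+c}(w_i)$ we have $z\in U_{-L}(x)$ and $U_{n+c}(w_i)\subseteq U_n(z)$. Integrating over such $z$ gives
\[
\osc(F;U_{n+c}(w_i))^p\leq CE_n(F;U_{-L}(x)).
\]
The closed sets $U_{n+c}(w_i)$ cover the path. Hence $|F(w)-F(x)|\leq Ce^{hn}E_n(F;U_{-L}(x))^{1/p}$.
\end{proof}

\begin{definition}
The \emph{resistance exponent} is
\[
q=\inf\Big\{p>1:\ \limsup_{n\to\infty}\tfrac1n\log R_p(n)>0\Big\}.
\]
\end{definition}

\begin{prop}\label{prop:qQ}
We have $q\leq Q$.
\end{prop}

\begin{proof}
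Let $d'$ be a locally Ahlfors $t$-regular metric as in the definition of $Q$, and let $p>t$. Choose $x$ and $j$ such that $U_{j-L-c}(x)$ lies in the domain of $d'$. Let $F=d'(x,\cdot)$ on this set, and $F=0$ elsewhere. Then $\osc(F;U_j(x))>0$.

For large $n$, choose a maximal set of points $w_i\in U_{j-L}(x)$ with $w_l\notin U_n(w_i)$ for $l\neq i$. Let $r_i$ be the $d'$-diameter of $U_{n-c}(w_i)$. By U1 and U3,
\[
E_n(F;U_{j-L}(x))\leq C\sum_ir_i^p.
\]
The sets $U_{n+c}(w_i)$ are disjoint. By quasisymmetry, each contains a $d'$-ball of radius $r_i/C$, so $\sum_ir_i^t\leq C$.

Since the leaf is connected, $U_m(w)$ contains a point whose self-similar distance from $w$ is comparable to $e^{-\alpha m}$. Quasisymmetry therefore gives an $N$ such that the $d'$-diameter of $U_{m+N}(w)$ is at most half that of $U_m(w)$, for all large $m$ and all $w\in U_{j-L}(x)$. So $\max_ir_i$ decays exponentially in $n$, and hence so does $E_n(F;U_{j-L}(x))$. By \eqref{eq:morrey}, $R_p(n)$ grows exponentially.
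\end{proof}

\section{An extremal function}\label{sec:extremal}

In this section and the next, we assume that
\begin{equation}\label{eq:hyp}
\frac1q+\frac1D>1,\qquad\text{that is,}\qquad h\Big(1-\frac1q\Big)<a.
\end{equation}
We can then fix $p>1$, $\sigma>0$, $s\in(0,1)$ and an admissible $\alpha$ such that $R_p(n)e^{-\sigma n}$ is unbounded and
\begin{equation}\label{eq:exponents}
h\Big(1-\frac sp\Big)\leq\alpha.
\end{equation}
Write $R=R_p$ and $\varrho=\varrho_\alpha$. There are infinitely many $n$ at which $R(n)e^{-\sigma n}$ exceeds all of its earlier values. For these $n$,
\begin{equation}\label{eq:record}
R(n-k)\leq e^{-\sigma k}R(n)\qquad\text{for }0\leq k\leq n.
\end{equation}
All limits in $n$ below are taken along a subsequence of these integers.

\begin{prop}\label{prop:extremal}
There are a compact subset $W$ of an unstable leaf, a connected open set $\Omega\subseteq W$, and bounded Borel functions $u_n$ on the leaf, with the following properties.
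\begin{enumerate}
\item The functions $u_n$ converge locally uniformly on $\Omega$ to a non-constant continuous function $u$.
\item The measures on $W$ given by
\[
\mathrm{d}\nu_n(w)=R(n)e^{hn}\osc(u_n;U_{n+c}(w))^p\,\mathrm{d}\mu(w)
\]
have mass at most $2$ and converge weakly to a measure $\nu$.
\end{enumerate}
\end{prop}

\begin{proof}
Choose $x_n$ and $F_n$ such that
\[
\osc(F_n;U_0(x_n))=1,\qquad E_n(F_n;U_{-L}(x_n))\leq2/R(n).
\]
We may assume that $x_n\to x$ in $X$. Put $W=U_{-4c}(x)$. For large $n$, the formula $g_n(w)=\varphi^L[\varphi^{-L}w,\varphi^{-L}x_n]$ defines a holonomy from a neighbourhood of $U_{-L}(x)$ into $X^u(x_n)$. Moreover,
\[
\sup_{j\geq-L}d(\varphi^jg_nw,\varphi^jw)\to0\qquad\text{uniformly for }w\in U_{-L}(x),
\]
and the same holds for $g_n^{-1}$ on $U_{-L}(x_n)$. By \eqref{eq:contract} and $\lambda^c\leq1/2$, it follows that for large $n$
\[
g_nW\subseteq U_{-L}(x_n),\qquad U_0(x_n)\subseteq g_nU_{-c}(x),\qquad g_nU_{n+c}(w)\subseteq U_n(g_nw)\quad\text{for }w\in W.
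\]
Let $u_n=F_n\circ g_n-F_n(g_nx)$ on $U_{-L}(x)$, and $u_n=0$ elsewhere. Since $g_n$ preserves $\mu$, the first and third inclusions give $\nu_n(W)\leq2$. Passing to a subsequence proves (2). The second inclusion gives $\osc(u_n;U_{-c}(x))\geq1$.

If $w\in U_{-3c}(x)$ and $2c\leq k\leq n$, then $U_{k-L}(w)\subseteq W$. By \eqref{eq:morrey} and \eqref{eq:record},
\[
\osc(u_n;U_k(w))^p\leq R(n+c-k)E_{n+c}(u_n;W)\leq Ce^{-\sigma k}.
\]
Let $\Omega$ be the component of $x$ in the interior of $U_{-3c}(x)$. It is open, and it contains $U_{-c}(x)$ by U1 and U2. The last estimate, the normalization $u_n(x)=0$ and connectedness of $\Omega$ show that the $u_n$ are locally uniformly bounded on $\Omega$. The Arzel\`a-Ascoli argument now gives a subsequence that converges locally uniformly to a continuous function $u$. Its oscillation on $U_{-c}(x)$ is at least $1$.
\end{proof}

For a non-empty finite set $T\subset\R$, define a function and a measure on $\Omega$ by
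\[
v_T=\dist(u,T),\qquad m_T=v_T^{-s}\,(\mu+\nu),
\]
with the convention $0^{-s}=\infty$. Call $r\in\R$ \emph{regular} if $m_{\{r\}}(\Omega)<\infty$.

\begin{lemma}\label{lem:regular}
Almost every $r$ is regular. If all points of $T$ are regular, then $m_T$ is finite and $m_T(u^{-1}(T))=0$.
\end{lemma}

\begin{proof}
Since $s<1$, the integral of $|t-r|^{-s}$ over $r$ in a bounded interval is bounded uniformly in $t$. The measure $\mu+\nu$ is finite on $\Omega$, so the first claim follows from Tonelli's theorem. For the second, $m_T\leq\sum_{r\in T}m_{\{r\}}$, and finiteness forces $(\mu+\nu)(u^{-1}(T))=0$.
\end{proof}

\section{The distortion of holonomies}\label{sec:distortion}

\subsection{The basic estimate}
The next lemma is the core of the paper. Its constants do not depend on $T$, $O$ or $\gamma$.

\begin{lemma}\label{lem:key}
Let $O$ be an open set with compact closure in $\Omega$, and let $\gamma$ be a holonomy defined near $\overline O$. On the target leaf of $\gamma$, let $\tilde v$ equal $v_T\circ\gamma^{-1}$ on $\gamma(O)$ and $0$ elsewhere. Let $w$ be a point of that leaf, let $k\geq2c$, and put $B=U_{k-L}(w)$. Suppose that
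\begin{enumerate}
\item $\tilde v$ is continuous at every point of $B$,
\item $U_{k+1}(w)\subseteq\gamma(O)$, and
\item $\tilde v$ has a zero in $U_k(w)$.
\end{enumerate}
Then
\[
m_T(O\cap\gamma^{-1}B)\geq C^{-1}e^{-\alpha k}\qquad\text{and}\qquad\tilde v(w)^p\leq Ce^{-\sigma k}.
\]
\end{lemma}

\begin{proof}
Write $M=m_T(O\cap\gamma^{-1}B)$, and let $\delta$ be the maximum of $\tilde v$ on $U_k(w)$. The set $\gamma^{-1}U_{k+1}(w)$ has $\mu$-measure at least $C^{-1}e^{-hk}$, and $v_T\leq\delta$ on it. Thus
\begin{equation}\label{eq:volume}
M\geq C^{-1}\delta^{-s}e^{-hk}.
\end{equation}
If $\delta=0$, both conclusions follow. Assume that $\delta>0$.

Define $\tilde v_n$ in the same way as $\tilde v$, with $u_n$ in place of $u$. Then $\tilde v_n\to\tilde v$ uniformly on the leaf. Put
\[
G_n=\min\{\max\{\tilde v_n-\delta/4,\,0\},\ \delta/4\},\qquad Z=\{z\in B:\delta/8\leq\tilde v(z)\leq\delta\}.
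\]
By (1), $Z$ is a compact subset of $\gamma(O)$. By (3), $\osc(G_n;U_k(w))=\delta/4$ for large $n$.

We now bound the energy of $G_n$ for large $n$. By (1) and compactness of $B$, the oscillation of $\tilde v$ on $U_{n+2c}(z)$ tends to $0$ uniformly in $z\in B$. If $z\in B\setminus Z$, then either $\tilde v_n<\delta/4$ or $\tilde v_n>\delta/2$ throughout $U_{n+2c}(z)$, so $G_n$ is constant there. If $z\in Z$, then $U_{n+2c}(z)\subseteq\gamma(O)$. On $\gamma(O)$, the function $G_n$ is a $1$-Lipschitz function of $u_n\circ\gamma^{-1}$. Lemma \ref{lem:hol}(1), applied to $\gamma^{-1}$, therefore gives
\[
\osc(G_n;U_{n+2c}(z))\leq\osc(u_n;U_{n+c}(\gamma^{-1}z))\qquad\text{for }z\in Z.
\]
Since $\gamma$ preserves $\mu$, we obtain
\[
E_{n+2c}(G_n;B)\leq e^{2hc}\,\nu_n(\gamma^{-1}Z)/R(n).
\]
Combining this with \eqref{eq:morrey} and \eqref{eq:record} yields
\[
(\delta/4)^p\leq R(n+2c-k)E_{n+2c}(G_n;B)\leq Ce^{-\sigma k}\nu_n(\gamma^{-1}Z).
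\]
The set $\gamma^{-1}Z$ is compact, so $\limsup_n\nu_n(\gamma^{-1}Z)\leq\nu(\gamma^{-1}Z)$. Hence
\begin{equation}\label{eq:energy}
\delta^p\leq Ce^{-\sigma k}\nu(\gamma^{-1}Z).
\end{equation}
This proves the second conclusion, because $\tilde v(w)\leq\delta$ and $\nu$ has mass at most $2$.

Since $v_T\leq\delta$ on $\gamma^{-1}Z$ and $k\geq0$, inequality \eqref{eq:energy} also gives $M\geq C^{-1}\delta^{p-s}$. Taking a weighted geometric mean with \eqref{eq:volume} eliminates $\delta$:
\[
M\geq C^{-1}\big(\delta^{-s}e^{-hk}\big)^{1-s/p}\big(\delta^{p-s}\big)^{s/p}=C^{-1}e^{-h(1-s/p)k}.
\]
The first conclusion now follows from \eqref{eq:exponents}.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $m$ be a finite Borel measure on an unstable leaf, $A$ a Borel set, $E$ a connected set and $\kappa>0$. Suppose that each $w\in E$ has an integer $k(w)\geq0$ with
\[
U_{k(w)-L}(w)\subseteq A\qquad\text{and}\qquad m(U_{k(w)-L}(w))\geq\kappa e^{-\alpha k(w)}.
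\]
Then $\diam_\varrho E\leq10e^{\alpha L}\kappa^{-1}m(A)$.
\end{lemma}

\begin{proof}
The set $U_{k(w)-L}(w)$ lies in the closed $\varrho$-ball about $w$ of radius $t(w)=e^{-\alpha(k(w)-L)}$. By the $5r$-covering theorem \cite[Theorem 1.2]{Hei}, there is a countable disjoint family of these balls, with centres $w_i$, whose fivefold enlargements cover $E$. Disjointness gives $\sum_it(w_i)\leq e^{\alpha L}\kappa^{-1}m(A)$. For $w\in E$, the $1$-Lipschitz function $\varrho(w,\cdot)$ maps $E$ onto an interval. This interval is covered by intervals of total length $10\sum_it(w_i)$.
\end{proof}

\subsection{An open set with bounded distortion}

\begin{prop}\label{prop:level}
If $r$ is regular, then every compact connected subset of $u^{-1}(r)$ has at most one point.
\end{prop}

\begin{proof}
Let $E$ be such a set. Take $T=\{r\}$, $\gamma=\mathrm{id}$, and an open set $O\supseteq E$ with compact closure in $\Omega$. For all large $k$, the hypotheses of Lemma \ref{lem:key} hold at every $w\in E$. By Lemma \ref{lem:cover}, $\diam_\varrho E\leq Cm_T(A_k)$, where $A_k$ is the closed $e^{-\alpha(k-L)}$-neighbourhood of $E$. As $k\to\infty$, the right hand side tends to $Cm_T(E)$, which is $0$ by Lemma \ref{lem:regular}.
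\end{proof}

\begin{thm}\label{thm:barrier}
Let $(X,\varphi)$ be an infinite mixing Smale space with locally connected unstable leaves, satisfying \eqref{eq:hyp}. Some unstable leaf contains a non-empty connected open set $O$, with compact closure and totally disconnected boundary, that has the following property. There are an integer $J$, and an integer $k_z$ for each $z\in O$, such that
\[
U_{k_z}(\gamma z)\subseteq\gamma(O)\qquad\text{and}\qquad\gamma(\overline O)\subseteq U_{-J}(\gamma z)
\]
for every $z\in O$ and every holonomy $\gamma$ defined near $\overline O$.
\end{thm}

\begin{proof}
The set $u(\Omega)$ is a non-degenerate interval, so there is $z_0\in\Omega$ for which $r=u(z_0)$ is regular. Choose a compact neighbourhood $N\subseteq\Omega$ of $z_0$, so small that $\mu(N)<\mu(U_{2c}(w))$ for all $w\in X$. This is possible by U3.

For $t>0$, let $N_t$ be the component of $z_0$ in $N\cap\{|u-r|\leq t\}$. As $t\to0$, these continua decrease to a continuum in $u^{-1}(r)$, which is $\{z_0\}$ by Proposition \ref{prop:level}. Fix $t$ such that $N_t$ lies in the interior of $N$. Choose regular values $r_1,r_2$ with $r-t<r_1<r<r_2<r+t$, and put $T=\{r_1,r_2\}$.

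Let $O$ be the component of $z_0$ in $\{w\in\Omega:r_1<u(w)<r_2\}$. It is open and path connected. A path in $O$ starting at $z_0$ stays in $N_t$ for as long as it stays in $N$, so it cannot reach $\partial N$. Hence $\overline O\subseteq N$. We have $v_T>0$ on $O$ and $v_T=0$ on $\partial O$. In particular, $\partial O$ is totally disconnected by Proposition \ref{prop:level}.

Let $\gamma$ be a holonomy defined near $\overline O$. Since $v_T$ vanishes on $\partial O$, the function $\tilde v$ of Lemma \ref{lem:key} is continuous on the whole target leaf. For $w\in\gamma(O)$, let $k(w)$ be the largest integer $k$ with $U_k(w)\not\subseteq\gamma(O)$. It exists because $\gamma(O)$ is open and relatively compact in a non-compact leaf. As $\mu(\gamma(O))\leq\mu(N)$, we have $k(w)\geq2c$. Thus Lemma \ref{lem:key} applies to $w$ and $k(w)$.

Apply Lemma \ref{lem:cover} to the connected set $\gamma(O)$ and the measure $\gamma_*(m_T|_O)$. It gives
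\[
\diam_\varrho\gamma(\overline O)\leq Cm_T(O)<\infty.
\]
This bound does not depend on $\gamma$. Since $\varrho\geq C^{-1}e^{-\alpha\ell}$, it provides $J$. Finally, for $z\in O$ the second conclusion of Lemma \ref{lem:key} reads $v_T(z)^p\leq Ce^{-\sigma k(\gamma z)}$. So $k(\gamma z)$ is bounded above independently of $\gamma$, which provides $k_z$.
\end{proof}

Theorem \ref{introbarrier} follows from Theorem \ref{thm:barrier} and Proposition \ref{prop:qQ}.

\section{Connected and locally connected Smale spaces}\label{sec:class}

In this section, $(X,\varphi)$ is infinite and irreducible, and $X$ is connected and locally connected. Then $(X,\varphi)$ is mixing. By the local product structure, all stable and unstable leaves are locally connected. By Lemma \ref{lem:basic}, applied to $\varphi$ and to $\varphi^{-1}$, they are connected. Fix a periodic point $o$, of period $P$.

\subsection{Global holonomies}

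\begin{prop}\label{prop:global}
Assume \eqref{eq:hyp}. For all $y,y'\in X^s(o)$, there is a unique holonomy $\gamma_{y,y'}$ from $X^u(y)$ onto $X^u(y')$ that takes $y$ to $y'$. These maps are Lipschitz for $\varrho$, with a constant independent of $y$ and $y'$.
\end{prop}

\begin{proof}
Let $O$ and $J$ be as in Theorem \ref{thm:barrier}, and fix $z\in O\cap X^s(o)$. Let $\Sigma$ be the set of points $\gamma z$, where $\gamma$ runs over the holonomies defined near $\overline O$. Then $z\in\Sigma\subseteq X^s(o)$.

Suppose that $y=\gamma z\in\Sigma$ and $y'\in S_J(y)$. Since $\gamma(\overline O)\subseteq U_{-J}(y)$, we can compose $\gamma$ with the holonomy \eqref{eq:elementary} for $k=J$. The result is defined near $\overline O$ and takes $z$ to $y'$, so $y'\in\Sigma$. The relation $y'\in S_J(y)$ is symmetric, and $S_J(y)$ is a neighbourhood of $y$ in $X^s(o)$. Hence $\Sigma$ is open and closed in the connected leaf $X^s(o)$, and $\Sigma=X^s(o)$.

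Let $y=\gamma z$ and $y'=\gamma'z$ be any two points of $X^s(o)$. By Theorem \ref{thm:barrier}, the holonomy $\gamma'\gamma^{-1}$ is defined near $U_{k_z}(y)$, takes $y$ to $y'$, and maps $U_{k_z}(y)$ into $U_{-J}(y')$. The leaf $X^s(o)$ is invariant under $\varphi^P$, so we may conjugate this statement by powers of $\varphi^P$. With $I=J+k_z+P$, we obtain the following. For every $k\in\Z$ there is a holonomy $\gamma_k$, defined near $U_k(y)$, with
\[
\gamma_ky=y'\qquad\text{and}\qquad\gamma_kU_k(y)\subseteq U_{k-I}(y').
\]

If $k'<k$, then $\gamma_k=\gamma_{k'}$ on $U_{k+c}(y)$, by U2 and Lemma \ref{lem:hol}(2). These restrictions therefore define a holonomy $\gamma_{y,y'}$ on all of $X^u(y)$. Lemma \ref{lem:hol}(2) shows that it is unique, and that $\gamma_{y',y}$ is its inverse.

By construction, $\gamma_{y,y'}U_{k+c}(y)\subseteq U_{k-I}(y')$ for every $k$. Hence $\varrho(\gamma_{y,y'}w,y')\leq C\varrho(w,y)$ for all $w\in X^u(y)$. By uniqueness, $\gamma_{y,y'}$ is unchanged if we replace $y$ by any point $y_1\in X^s(o)\cap X^u(y)$ and $y'$ by the image of $y_1$. Such points $y_1$ are dense in $X^u(y)$, so $\gamma_{y,y'}$ is $C$-Lipschitz.
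\end{proof}

\subsection{The classification}
We use two published theorems.

\begin{thm}[Montgomery-Zippin {\cite[Section 6.3]{MZ}}; see \cite{Gro}]\label{thm:MZ}
Let $Y$ be a finite-dimensional, connected, locally connected metric space whose closed balls are compact. If the isometry group of $Y$ acts transitively, then it is a Lie group, and $Y$ is a manifold.
\end{thm}

\begin{thm}[Nekrashevych {\cite[Theorem 1.6]{Nek}}]\label{thm:Nek}
A connected and locally connected Smale space whose unstable leaves are homeomorphic to $\R$ is conjugate to a hyperbolic linear automorphism of a torus.
\end{thm}

\begin{thm}\label{thm:class}
Let $(X,\varphi)$ be an infinite irreducible Smale space, with $X$ connected and locally connected. If $1/q+1/D>1$, then $(X,\varphi)$ is conjugate to a hyperbolic toral automorphism with one-dimensional unstable subspace.
\end{thm}

\begin{proof}
Let $Y=X^u(o)$, and let $\Gamma$ be the group of holonomies from $Y$ onto $Y$. By Proposition \ref{prop:global}, $\Gamma$ consists of the maps $\gamma_{o,y}$ with $y\in X^s(o)\cap Y$. Its elements are uniformly Lipschitz, and the orbit $\Gamma o$ is dense in $Y$. Therefore
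\[
\varrho'(w,w')=\sup_{\gamma\in\Gamma}\varrho(\gamma w,\gamma w')
\]
is a $\Gamma$-invariant metric, bi-Lipschitz equivalent to $\varrho$. Its closed balls are compact. By the Arzel\`a-Ascoli theorem, the orbits of its isometry group are closed, so this group is transitive. The space $Y$ has finite Hausdorff dimension, hence finite topological dimension. By Theorem \ref{thm:MZ}, $Y$ is a manifold.

Let $O$ be as in Theorem \ref{thm:barrier} and $z\in O\cap X^s(o)$. Then $\gamma_{z,o}(O)$ is a non-empty, relatively compact, open subset of the non-compact space $Y$. Its boundary is a compact totally disconnected set that separates $Y$. No zero-dimensional set separates a connected manifold of dimension at least two \cite[Chapter IV]{HW}. Hence $Y$ is one-dimensional.

Since $Y$ is dense in $X$, the bracket identifies a neighbourhood of any point of any unstable leaf with an open subset of $Y$. So every unstable leaf is a connected, non-compact, $\sigma$-compact $1$-manifold, that is, a line. Theorem \ref{thm:Nek} completes the proof.
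\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $1/Q+1/D>1$, apply Proposition \ref{prop:qQ} and Theorem \ref{thm:class}. Conversely, for a toral automorphism with one-dimensional unstable subspace, $e^{-h\ell(w,w')}$ is comparable to the Euclidean distance along the leaf. Thus $\alpha=h$ is admissible, and $Q=D=1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gaps}]
Since $Q\leq D<\infty$, each hypothesis in (1) implies that $1/Q+1/D>1$. So Theorem \ref{main} applies, and in particular $D=1$. In (2), Lemma \ref{lem:lambda} gives $D<2$ for both $\varphi$ and $\varphi^{-1}$. The stable and the unstable subspaces are then both one-dimensional.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{example}[Toral automorphisms]
Consider a hyperbolic automorphism of the $3$-torus with two unstable eigenvalues, of moduli $e^{a_1}\leq e^{a_2}$. Then $h=a_1+a_2$.

If the two eigenvalues are complex conjugates, then $\varrho_{a_1}$ is comparable to the Euclidean metric on the unstable planes, and $Q=D=2$. Thus the strict inequalities in Theorem \ref{main} and in the bound $D<2$ cannot be relaxed.

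If $a_1<a_2$, then $U_n(w)$ is comparable to a rectangle with sides $e^{-a_1n}$ and $e^{-a_2n}$. Hence $a=a_1$ and $D=h/a_1$. On a bounded region, the coordinate along the strong direction has energy at most $Ce^{(h-pa_2)n}$, so $q\leq h/a_2$. Theorem \ref{thm:class} gives the reverse inequality. Every such automorphism therefore lies exactly on the critical curve $1/q+1/D=1$.
\end{example}

\begin{example}[Carpets and gaskets]
The standard Sierpi\'nski carpet has Hausdorff dimension $\log8/\log3<2$. The Sierpi\'nski gasket has conformal dimension one \cite{TW}. Let $(X,\varphi)$ be a connected, locally connected, irreducible Smale space, and give its unstable leaves a self-similar metric. By Theorem \ref{gaps}, no non-empty open subset of a leaf is bi-Lipschitz equivalent to an open subset of this carpet. Similarly, none is quasisymmetrically equivalent to an open subset of the gasket. The same theorem excludes every Menger curve of Hausdorff dimension less than two.
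\end{example}

\begin{example}[Wieler solenoids]
The map $g(z)=z^2-1$ is an expanding covering of its Julia set $V$. The inverse limit of $(V,g)$ is a connected mixing Wieler solenoid of the kind studied in \cite{DGMW}. Its unstable leaves are locally connected, being locally modelled on $V$. By bounded distortion, the self-similar metrics are locally quasisymmetric to the Euclidean metric on $V$, so $Q=1$ by \cite{Kin}.

Theorem \ref{introbarrier} applies to this solenoid, but its unstable leaves are not lines. Connectedness of the stable leaves is therefore needed in Theorem \ref{main}. It enters the proof that the leaves are lines only through the equality $\Sigma=X^s(o)$ in Proposition \ref{prop:global}.
\end{example}

\end{document}
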